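# SMOOTH BACKFITTING AND THE LIMITS OF THE ORACLE PROPERTY IN INTERACTION MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a component of a nonparametric regression model with interactions can be estimated as accurately as if the rest of the model were known. The design density is unknown, and the interaction terms may overlap in any way. There is an explicit critical order of interaction, which does not depend on the number of covariates. Below it, a corrected smooth backfitting estimate has the oracle bias and the smallest variance compatible with that bias. From the critical order on, no estimate has the oracle property uniformly over the model.

## 1. Introduction

An interaction model, or functional ANOVA model, writes a regression function as a sum of terms that each depend on a few covariates. Such a model can describe joint effects that an additive model misses, and its main effects and pairwise interactions can still be plotted. To read these plots one has to know how accurately a single term can be estimated. For additive models the answer is the oracle property: to first order, nothing is lost by not knowing the other terms.

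Here we answer the same question for general interaction models. Suppose that the regression function has smoothness $s$, the design density has smoothness $\gamma$, and the largest term involves $q$ covariates. For a component with $k$ arguments, put

$$
q^*=\min\Big\{2s+k+\frac{2\gamma(s+k)}{s},\ \frac{s(2s+k)}{(s-\gamma)_+}\Big\},\tag{1.1}
$$

where the second entry is infinite if $\gamma\ge s$.

For $q<q^*$ we construct an estimate that converges at the $k$-dimensional rate and has the oracle bias. It also has the oracle variance if the arguments of the component are not all contained in a larger term. Otherwise the variance is in general larger, and we prove that it cannot be reduced. For $q\ge q^*$ the uniform oracle property fails for every estimate, and for $q>q^*$ even the rate is lost. For instance, when $s=\gamma=2$, main effects can be estimated efficiently if and only if no interaction has order above ten.

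For additive models, oracle estimates include the smooth backfitting estimate of Mammen, Linton and Nielsen [13] and the two-step estimates of Horowitz, Klemelä and Mammen [7]. For interaction models, Stone [19] and Huang [8] obtained the $L_2$ rate $n^{-s/(2s+q)}$, which is governed by the largest term. Huang [9] developed local asymptotics for splines, and Hiabu, Mammen and Meyer [6] obtained rates for tree-based fits with $q\le2$. Cho and Liu [2] study inference for single effects under tensor-product smoothness, which requires mixed derivatives of high total order.

The closest earlier results concern marginal integration [12]. Sperlich, Tjøstheim and Yang [18] derived limit distributions for models with pairwise interactions. Fan, Härdle and Mammen [3] estimated a low-dimensional term in the presence of a high-dimensional one, and Hengartner and Sperlich [5] obtained optimal rates with many covariates. These methods start from a full-dimensional fit, and their smoothness requirements grow with the number of covariates. Bonvini and Kennedy [1] give higher-order estimates for the related problem of dose–response curves. To our knowledge, neither the optimal variance for general overlapping interactions nor the critical order was known.

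Our estimate shares a feature with that of Mammen and Park [14]. They showed that the design-dependent bias of Nadaraya–Watson smooth backfitting can be removed without estimating slopes. One keeps equations in function values only and applies a second, signed kernel to the function that is integrated, giving up the symmetry of the operator. Our kernels differ from theirs, but we also update function values only. This is useful here because the resulting updates are linear in the empirical measure. We can therefore compute their bias exactly, even at resolutions where most kernel windows contain no data.

We combine such updates with ideas from semiparametric theory. These are the use of independent samples for two undersmoothed nuisance estimates [15], and expansion around a pilot density with hyperbolic truncation [16]. The lower bound for the critical order builds on the mixture constructions in [17] and [10].

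Section 2 defines the estimate and states the results. Section 3 evaluates the critical order and the variance in examples. Section 4 contains the assumptions and proofs.

## 2. Smooth backfitting with interactions

Let $\mathcal S$ be a family of subsets of $\{1,\dots,d\}$ that is closed under taking subsets, and let $q=\max_{T\in\mathcal S}|T|$. We observe i.i.d. pairs $(X^i,Y^i)$, $1\le i\le n$, with

$$
Y^i=m(X^i)+\varepsilon^i,\qquad m(u)=\sum_{T\in\mathcal S}m_T(u_T).\tag{2.1}
$$

The covariates have density $p$ on $[0,1]^d$, with $C_p^{-1}\le p\le C_p$ and marginals $p_T$. The errors have conditional mean zero and conditional variance $\sigma^2$. The components are identified by $\int m_T\,du_j=0$ for $j\in T$. We write $\mathcal P(B)$ for the class of distributions in which $m$ has Hölder norm at most $B$; see Section 4.1.

Let $I_j$ be the operator that integrates out $u_j$, and put

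$$
J_T=\prod_{j\notin T}I_j,\qquad Z_T=\prod_{j\in T}(1-I_j),\qquad Q=\sum_{T\in\mathcal S}J_TZ_T .
$$

Then $m_T=J_TZ_Tm$, and $Q$ is the orthogonal projection of $L_2([0,1]^d)$ onto the model space $\mathcal H$. It is a linear combination of the $J_T$, $T\in\mathcal S$.

Fix $S\in\mathcal S$ with $k=|S|\ge1$, and a point $x\in(0,1)^S$. For a kernel $K$ and a bandwidth $h\asymp n^{-1/(2s+k)}$, let $K_h(v)=\prod_{j\in S}h^{-1}K(v_j/h)$. Define

$$
\kappa=Z_S\{K_h(u_S-x)\},\qquad \theta_h=\int\kappa m=\int K_h(u_S-x)m_S(u_S)\,du_S .
$$

If the other components were known, a local polynomial smoother with equivalent kernel $K$ would have asymptotic mean $\theta_h$. Its asymptotic variance would be $\sigma^2C_K/\{nh^kp_S(x)\}$, where $C_K=(\int K^2)^k$. This is the oracle benchmark.

For a weight function $w$ bounded away from zero and infinity, let $R_w\varphi$ be the unique $f\in\mathcal H$ with $Q(wf)=Q\varphi$. In terms of components,

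$$
f_T=\frac{J_T\varphi}{J_Tw}-\sum_{T'\ne T}\frac{J_T(wf_{T'})}{J_Tw},\qquad T\in\mathcal S.\tag{2.2}
$$

These are the Nadaraya–Watson smooth backfitting equations with density $w$.

For $b\in\{1,\frac12,\frac14,\dots\}$, consider the functions that are polynomials of degree at most $\lceil s\vee\gamma\rceil$ in each variable on every dyadic cube of side $b$. Let $M_b$ be the orthogonal projection onto this space. Its kernel $M_b(u,v)$ is a signed product kernel that reproduces polynomials in both arguments.

We set aside a fixed number of disjoint blocks of $N=\lfloor n/\log n\rfloor$ observations. For a function $g$ of $(X,Y)$, write

$$
\widehat M_b[g](u)=N^{-1}\sum_{i\in\text{block}}M_b(u,X^i)g(X^i,Y^i).
$$

Unless stated otherwise, every use of this symbol takes a new block. Fix a small $\nu>0$ and a large integer $r_0$. Let $b_0\asymp n^{-(1-\nu)/q}$ be dyadic and let $\rho=h^sn^{-\nu}$.

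*Step 1.* From one block compute a histogram with bins of side $\asymp n^{-1/(2d)}$. Truncate it to $[C_p^{-1},C_p]$ and call the result $w$.

*Step 2.* Starting from $f^0=0$, put

$$
f^r=R_w\Big[w\Big\{M_{b_0}f^{r-1}+\widehat M_{b_0}\Big[\frac{Y-f^{r-1}(X)}{w(X)}\Big]\Big\}\Big],\qquad \widehat f=M_{b_0}f^{r_0}.\tag{2.3}
$$

*Step 3.* Define a random linear operator $\widehat R$ by $z^0=0$ and

$$
z^r=R_w\big[\varphi-(\widehat M_{b_0}[1]-w)z^{r-1}\big],\qquad\widehat R\varphi=z^{r_0}.\tag{2.4}
$$

Construct $\widehat R'$ in the same way from new blocks.

*Step 4.* Put $c_l=2^{-l}b_0$, and let $L\ge0$ be the smallest integer with $c_L^\gamma b_0^s\le\rho$. For $1\le l\le L$, let $b_l$ be the largest dyadic number with $b_l\le b_0$ and $c_l^\gamma b_l^s\le\rho$. Using one common block, let $\widehat\Delta_l=\widehat M_{c_l}[1]-\widehat M_{c_{l-1}}[1]$. Define

$$
\widehat\kappa=\sum_{l=1}^LM_{b_l}Q\big[\widehat\Delta_l\cdot\widehat R'\kappa\big],\qquad W=\widehat R(\kappa-\widehat\kappa).\tag{2.5}
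$$

Our estimate is

$$
\widehat m_S(x)=\int\kappa\widehat f+\frac1{n_0}\sum_iW(X^i)\{Y^i-\widehat f(X^i)\},\tag{2.6}
$$

where the sum runs over the $n_0=n-(3r_0+2)N$ remaining observations.

To describe its variance, let $\mathcal H^S$ be the model space on the coordinates outside $S$ that belongs to the family $\{T\setminus S:S\subseteq T\in\mathcal S\}$. Define $a\in\mathcal H^S$ by

$$
\int a(v)g(v)p(x,v)\,dv=\int g(v)\,dv\qquad\text{for all }g\in\mathcal H^S,\tag{2.7}
$$

and put

$$
V_S(x)=\int a(v)^2p(x,v)\,dv=\sup_{0\neq g\in\mathcal H^S}\frac{(\int g)^2}{\int g(v)^2p(x,v)\,dv}.\tag{2.8}
$$

**THEOREM 2.1.** *Assume* (A1)–(A5) *of Section* 4 *and $q<q^*$. Let $\nu$ be sufficiently small and $r_0$ sufficiently large, depending only on $d,q,k,s,\gamma$. Then*

$$
\widehat m_S(x)=\theta_h+\frac1n\sum_{i=1}^nK_h(X_S^i-x)\,a(X^i_{-S})\,\varepsilon^i+r_n,
$$

*where $\sup_{\mathcal P(B)}nh^kEr_n^2\to0$ for every $B$. In particular, uniformly over $\mathcal P(B)$,*

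$$
nh^kE\{\widehat m_S(x)-\theta_h\}^2=\sigma^2C_KV_S(x)+o(1).
$$

Taylor expansion of $\theta_h$ and Lyapunov's central limit theorem give the familiar local linear form.

**COROLLARY 2.1.** *In Theorem* 2.1 *let $s=2$ and let $K$ be a symmetric density. Suppose that $m_S$ is twice continuously differentiable and $E(\varepsilon^4\mid X)$ is bounded. Then*

$$
\sqrt{nh^k}\Big\{\widehat m_S(x)-m_S(x)-\frac{h^2}2\int y^2K(y)\,dy\sum_{j\in S}\partial_j^2m_S(x)\Big\}\ \xrightarrow{d}\ N\big(0,\sigma^2C_KV_S(x)\big).
$$

We compare $V_S$ with two known variances. By (2.8) and the Cauchy–Schwarz inequality,

$$
\frac1{p_S(x)}\le V_S(x)\le\int\frac{dv}{p(x,v)}.\tag{2.9}
$$

The left side belongs to the oracle and the right side to marginal integration. Equality holds on the right exactly when $1/p(x,\cdot)\in\mathcal H^S$.

Equality holds on the left exactly when $a$ is constant. By (2.7), this means that $X_{T\setminus S}$ is uniformly distributed given $X_S=x$, for every $T\in\mathcal S$ that strictly contains $S$. The condition is void if $S$ is maximal in $\mathcal S$. Thus, for $q<q^*$, every maximal component has the full oracle property. For the other components, the next result shows that the loss is unavoidable, even if $p$ is known.

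**THEOREM 2.2.** *Assume* (A1) *and* (A5). *Fix $p$ satisfying* (A2), *and let the errors be $N(0,\sigma^2)$ and independent of the covariates. Then, with the infimum taken over all estimates,*

$$
\lim_{B\to\infty}\liminf_{n\to\infty}\ \inf_{\widehat\theta}\sup_{m\in\mathcal H,\ \|m\|_{C^s}\le B}nh^kE(\widehat\theta-\theta_h)^2\ge\sigma^2C_KV_S(x).
$$

Finally, the condition $q<q^*$ is necessary.

**THEOREM 2.3.** *Assume* (A1) *and* (A5).

(a) *If $q\ge q^*$, then*

$$
\lim_{B\to\infty}\liminf_{n\to\infty}\ \inf_{\widehat\theta}\sup_{\mathcal P(B)}nh^kE(\widehat\theta-\theta_h)^2=\infty .
$$

(b) *If $q>q^*$, there is $\nu_0>0$ such that, for every $B>0$ and all large $n$,*

$$
\inf_{\widehat\theta}\sup_{\mathcal P(B)}E\{\widehat\theta-m_S(x)\}^2\ge n^{-2s/(2s+k)+\nu_0}.
$$

We do not determine the exact minimax rate beyond the critical order.

We close this section by explaining the construction. Step 2 updates function values only, yet its bias is of order $b_0^s$ even when $p$ is much rougher than $m$. This is the analogue of the property obtained in [14].

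The error $e=m-\widehat f$ enters the residuals through the product $pe$. In Step 3, $p$ is replaced by an estimate with mean $M_{b_0}p$, which leaves a bias of order $b_0^{s+\gamma}$. We cannot simply reduce $b_0$, because the iterations need $nb_0^q\to\infty$. We instead add a term in which one kernel acts on the design and another on the function. Indeed,

$$
\int\widehat\kappa e=\int(\widehat R'\kappa)\sum_l\widehat\Delta_l\cdot M_{b_l}e .
$$

The finer the kernel applied to the design, the coarser the kernel applied to $e$, so that each pair leaves a bias of order $c_l^\gamma b_l^s\asymp\rho$. The variance of the correction is controlled by two pairs, $c_l\asymp b_l$ and $c_l\asymp h$. They give the two entries in (1.1).

## 3. Numerical illustration

The numbers in this section are computed from (1.1) and (2.8). We have not studied finite-sample performance, and the tuning of the estimate uses $s$, $\gamma$ and $C_p$.

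TABLE 1. *Largest order $q$ that permits efficient estimation of a component with $k$ arguments, for $s=2$*

| | $\gamma=1/2$ | $\gamma=1$ | $\gamma=2$ | $\gamma=4$ |
|---|---|---|---|---|
| $k=1$ | 6 | 7 | 10 | 16 |
| $k=2$ | 7 | 9 | 13 | 21 |
| $k=3$ | 9 | 11 | 16 | 26 |

The entries depend neither on $d$ nor on how the terms overlap. The variance depends on both.

For example, let $\mathcal S$ consist of all sets of size at most $q$, and let the covariates be independent with common density $p_1$. Put $\omega=\int p_1^{-1}-1$. By (2.7), $a$ is the projection of $1/p(x,\cdot)$ onto $\mathcal H^S$ with weight $p(x,\cdot)$. Expanding $\prod_{j\notin S}\{1+(p_1(v_j)^{-1}-1)\}$ into orthogonal terms gives

$$
p_S(x)V_S(x)=\sum_{i=0}^{q-k}\binom{d-k}{i}\omega^i .
$$

For marginal integration the corresponding factor is $(1+\omega)^{d-k}$. So, for fixed $q$, the optimal variance grows polynomially in $d$, while that of marginal integration grows exponentially. With $p_1(y)=y+1/2$, $d=20$ and $k=1$, the optimal factors for $q=1,2,3$ are $1$, $2.87$ and $4.54$. Marginal integration gives $5.97$.

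## 4. Assumptions and proofs

### 4.1. Assumptions

The Hölder norm $\|\cdot\|_{C^s}$ is the maximum of the sup-norms of the derivatives up to order $\lceil s\rceil-1$ and the Hölder constants, with exponent $s+1-\lceil s\rceil$, of the derivatives of that order.

(A1) $K$ is bounded, vanishes outside $[-1,1]$ and integrates to one. Its moments of orders $1,\dots,\lceil s\rceil-1$ vanish.

(A2) $p\ge C_p^{-1}$ on $[0,1]^d$ and $\|p\|_{C^\gamma}\le C_p$, for given $\gamma>0$ and $C_p>1$.

(A3) $E(\varepsilon\mid X)=0$ and $E(\varepsilon^2\mid X)=\sigma^2$, for a given $\sigma>0$.

(A4) $m\in\mathcal H$ and $\|m\|_{C^s}\le B$, for a given $s>0$.

(A5) $h\asymp n^{-1/(2s+k)}$.

The class $\mathcal P(B)$ consists of all distributions satisfying (A2)–(A4). Below, $n$ is large and $C$ denotes constants that are uniform over this class.

### 4.2. A pointwise bound for the backfitting operator

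When terms overlap, the integral operators in (2.2) are not compact and do not map $L_2$ into $L_\infty$. The following lemma replaces these properties. It is related in spirit to inversion results for partial integral operators [11]. Put $J=\sum_{T\in\mathcal S}J_T$.

**LEMMA 4.1.** *If $C_p^{-1}\le w\le C_p$ and $\varphi\in L_2$, then $|R_w\varphi|\le CJ|Q\varphi|\le C'J|\varphi|$ almost everywhere. The constants depend only on $d$ and $C_p$.*

*Proof.* The operator $QwQ$ is self-adjoint and bounded below by $C_p^{-1}$ on $\mathcal H$. Hence $R_w$ is self-adjoint and bounded on $L_2$.

Suppose, for some $r\in\{1,2\}$, that the operators $R_w$ are uniformly bounded in the $L_r$ norm, over all admissible weights and all families in dimension at most $d$. Let $f=R_w\varphi$ and $\psi=Q\varphi=Q(wf)$.

For $U\in\mathcal S$, let $Q^U$ be the projection onto $\mathcal H^U$, acting on the coordinates outside $U$. Its range, as a space of functions of all $d$ coordinates, lies in $\mathcal H$. So $Q^UQ=Q^U$, and

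$$
Q^U(wZ_Uf)=Q^U\{\psi-w(f-Z_Uf)\}.
$$

For fixed $u_U$, the function $Z_Uf=\sum_{T\supseteq U}f_T$ lies in $\mathcal H^U$. It therefore solves a backfitting equation on this slice, with weight $w(u_U,\cdot)$.

Moreover, $f-Z_Uf$ is a signed sum of the functions $\prod_{j\in V}I_jf$ with $\emptyset\ne V\subseteq U$. The supposed bound on the slice and Jensen's inequality give

$$
(J_U|f|^r)^{1/r}\le C(J_U|\psi|^r)^{1/r}+C\sum_{U'\subsetneq U}(J_{U'}|f|^r)^{1/r}.
$$

We apply induction on $|U|$. Since $f=Qf$ is a linear combination of the $J_Uf$, we obtain

$$
|f|\le C\sum_{U\in\mathcal S}(J_U|\psi|^r)^{1/r}.\tag{4.1}
$$

The supposition holds for $r=2$. Then (4.1) shows that all the $R_w$ are uniformly bounded on $L_\infty$. By self-adjointness they are uniformly bounded in the $L_1$ norm. Thus (4.1) also holds for $r=1$, which is the first claim. The second follows from $J_TJ_{T'}=J_{T\cap T'}$. ∎

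In particular, the function $a$ in (2.7) is uniformly bounded.

### 4.3. Proof of Theorem 2.1

Let $A_b$ denote averaging over dyadic cubes of side $b$, in any number of variables. We use the following elementary facts.

- The kernels satisfy $|M_b(u,v)|\le CA_b(u,v)$.
- $M_b$ commutes with every $I_j$.
- $M_bM_{b_0}=M_{b_0}$ for $b\le b_0$.
- $\|M_bm-m\|_\infty\le Cb^s$ and $\|M_bp-p\|_\infty\le Cb^\gamma$.

Put $p^\circ=M_{b_0}p$ and $\Delta_l=(M_{c_l}-M_{c_{l-1}})p$, so that $\|\Delta_l\|_\infty\le Cc_l^\gamma$. Define

$$
\eta=\|w-p\|_\infty+b_0^\gamma,\qquad\delta^2=\frac1{Nb_0^q},\qquad
\Gamma=\max_{1\le l\le L}\frac{\min\{1,h/(b_l\wedge c_l)\}^k}{N(b_l\vee c_l)^q},
$$

with $\Gamma=0$ if $L=0$. Let $\zeta=\eta+\delta+b_0^s+L\Gamma^{1/2}$. We claim that, for some $\nu_1>0$,

$$
\begin{gathered}
L=O(\log n),\qquad\zeta\le C,\qquad E\zeta^2=O(n^{-\nu_1}),\\
E\eta^{2r_0}=O(n^{-2}),\qquad b_0^{s+2\gamma}=o(h^s).
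\end{gathered}\tag{4.2}
$$

This is the only place where $q<q^*$ is used.

All further expectations, except in the proof of (4.2), are conditional on $w$. A bar denotes such an expectation, and constants do not depend on $w$. For a random function $g$, write

$$
|g|_E(u)=\{Eg(u)^2\}^{1/2},\qquad\|g\|_*=\big\||g|_E\big\|_\infty .
$$

Lemma 4.1 and Minkowski's inequality give

$$
|R_wg|_E\le CJ|Qg|_E\le C'J|g|_E.\tag{4.3}
$$

The mean of $\widehat R$ is the self-adjoint operator $\bar R=\sum_{r=0}^{r_0-1}\{-R_w(p^\circ-w)\}^rR_w$. The operators $R_w$, $\bar R$, $Q$ and $M_b$ are bounded for each of $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_*$.

We need three groups of bounds. First, $e=m-\widehat f$ belongs to $\mathcal H$ and satisfies, for nonrandom $\varphi$,

$$
\|\bar e\|_\infty\le C(b_0^s+\eta^{r_0}),\qquad\|e-\bar e\|_*\le C\delta,\qquad
E\Big\{\int\varphi(e-\bar e)\Big\}^2\le\frac{C\|\varphi\|_2^2}N.\tag{4.4}
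$$

Second, if $\varphi$, $g$ and the blocks defining $\widehat R$ are mutually independent, then

$$
E\|(\widehat R-\bar R)\varphi\|_2^2\le C\delta^2E\|\varphi\|_2^2,\qquad
E\Big\{\int g(\widehat R-\bar R)\varphi\Big\}^2\le\frac{C\|g\|_*^2E\|\varphi\|_2^2}N.\tag{4.5}
$$

Third,

$$
E\|\widehat\kappa\|_2^2\le C\zeta^2h^{-k}.\tag{4.6}
$$

We derive the theorem from (4.2) and (4.4)–(4.6), and then prove these claims.

Let $W^*=R_p\kappa$. Note that $\|\kappa\|_1\le C$ and $\|\kappa\|_2^2\le Ch^{-k}$. Both $\bar R$ and $R_p$ are within $C\eta$ of $R_w$ in the $L_2$ operator norm. Hence (4.4)–(4.6) imply

$$
E\|W-W^*\|_2^2\le C\zeta^2h^{-k},\qquad\|e\|_*\le C\zeta.\tag{4.7}
$$

Let $P_0$ be the empirical measure of the last $n_0$ observations and $P$ their distribution. Then

$$
\widehat m_S(x)-\theta_h=P_0(W^*\varepsilon)+P_0\{(W-W^*)\varepsilon\}+(P_0-P)(We)+\int(pW-\kappa)e.\tag{4.8}
$$

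Since $W$, $e$ and $P_0$ are independent, (4.7) bounds the mean squares of the second and third terms by $C\zeta^2/(nh^k)$. Using $Q(pW^*)=Q\kappa$, we write the last term as $T_1+T_2+T_3$, where

$$
T_1=\int p(\bar W-W^*)(e-\bar e),\qquad T_2=\int pe(W-\bar W),\qquad T_3=\int(p\bar W-\kappa)\bar e .
$$

By (4.4) and (4.7), $ET_1^2\le C\zeta^2/(Nh^k)$.

For $T_2$, put $\bar\kappa=E\widehat\kappa=\sum_lM_{b_l}Q[\Delta_l\bar R\kappa]$, so that $\bar W=\bar R(\kappa-\bar\kappa)$. Let $g_l=QM_{b_l}\bar R(pe)$, for which $\|g_l\|_*\le C\zeta$. Then

$$
T_2=\int pe(\widehat R-\bar R)(\kappa-\widehat\kappa)-\sum_l\int g_l\Delta_l(\widehat R'-\bar R)\kappa-\sum_l\int g_l(\widehat\Delta_l-\Delta_l)\widehat R'\kappa .
$$

The first two types of integral are covered by (4.5). Given $g_l$ and $\widehat R'$, an integral of the third type is a centered sample mean of the function $(M_{c_l}-M_{c_{l-1}})(g_l\widehat R'\kappa)$. Its mean square is at most

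$$
CN^{-1}E\|g_l\widehat R'\kappa\|_2^2\le C\zeta^2/(Nh^k).
$$

Therefore $ET_2^2\le C(L+1)^2\zeta^2/(Nh^k)$.

The term $T_3$ is the bias. Taking expectations in (2.4) gives

$$
Q(p^\circ\bar R\varphi)=Q\varphi+Q\{(p^\circ-w)(\bar z^{r_0}-\bar z^{r_0-1})\},
$$

and the last term has $L_1$ norm at most $C\eta^{r_0}\|\varphi\|_1$. Also $\|\bar\kappa\|_1\le C\sum_lc_l^\gamma\le Cb_0^\gamma$. Since $\bar e\in\mathcal H$,

$$
\begin{aligned}
T_3&=\int(p-p^\circ)\bar W\bar e-\int\bar\kappa\bar e+O(\eta^{r_0})\\
&=\int(\bar R\kappa)\Big\{(p-p^\circ)\bar e-\sum_l\Delta_lM_{b_l}\bar e\Big\}+O(b_0^{s+2\gamma}+\eta^{r_0}).
\end{aligned}
$$

Because $M_{b_l}\widehat f=\widehat f$, the expression in braces equals

$$
(p-M_{c_L}p)\bar e+\sum_l\Delta_l(m-M_{b_l}m).
$$

The choice of $L$ and $b_l$ now yields $|T_3|\le C\{(L+1)\rho+b_0^{s+2\gamma}+\eta^{r_0}\}$.

We average over $w$, using (4.2) and $h^{2s}\asymp(nh^k)^{-1}$. It follows that the last three terms of (4.8) have mean square $o\{(nh^k)^{-1}\}$. Replacing $P_0(W^*\varepsilon)$ by the average over all $n$ observations causes a mean squared error of at most $Ch^{-k}(n_0^{-1}-n^{-1})$, which is also negligible.

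It remains to replace $W^*$ by $W^0(u)=K_h(u_S-x)a(u_{-S})$. This function belongs to $\mathcal H$. For $f\in\mathcal H$ we have $Z_Sf(u_S,\cdot)\in\mathcal H^S$, so (2.7) gives

$$
\int\kappa f=\int K_h(u_S-x)Z_Sf(u)\,du=\int p(x,u_{-S})W^0(u)Z_Sf(u)\,du .
$$

The function $f-Z_Sf$ is a sum of terms with $L_2$ norm at most $\|f\|_2$, each free of some $u_j$ with $j\in S$. Integrating over that variable first gives $|\int pW^0(f-Z_Sf)|\le Ch^{-(k-1)/2}\|f\|_2$. Consequently,

$$
\Big|\int p(W^0-W^*)f\Big|=\Big|\int(pW^0-\kappa)f\Big|\le Ch^{-k/2}(h^{\gamma\wedge1}+h^{1/2})\|f\|_2 .
$$

The choice $f=W^0-W^*$ shows that $\|W^0-W^*\|_2^2=o(h^{-k})$. Finally, $h^k\int(W^0)^2p=C_KV_S(x)+o(1)$ uniformly. This proves the theorem, subject to the four claims.

*Proof of* (4.2). The bound on $L$ is immediate, and $\delta^2=O(n^{-\nu}\log n)$. By Bernstein's inequality, $E\|w-p\|_\infty^r=O(n^{-\nu_2r})$ for every $r\ge1$, where $\nu_2>0$ depends only on $d$ and $\gamma$. This gives the required bounds on $\eta$ when $\nu\le1/2$ and $r_0$ is large.

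Put $t=\gamma/s$. We have

$$
q<2s+k+(2s+2k)t<(2s+k)(1+2t).
$$

Hence $b_0^{s+2\gamma}=o(h^s)$ for small $\nu$.

It remains to bound $\Gamma$ by a negative power of $n$. The definitions of $L$ and $b_l$ imply $c_l^\gamma b_l^s\asymp\rho$ for $1\le l\le L$. Write $c_l=h^\tau$ and $b_l=h^\beta$. Then $(\tau,\beta)$ lies within $O(\nu)+o(1)$ of the segment $\{\tau,\beta\ge0:t\tau+\beta=1\}$. The $l$th term of $\Gamma$ equals $N^{-1}h^{-\Phi(\tau,\beta)}$, where

$$
\Phi(\tau,\beta)=q(\tau\wedge\beta)-k\{1-(\tau\vee\beta)\}_+ .
$$

On the segment, $\Phi$ is piecewise linear and is nonpositive at both ends. Its break points are $\tau=\beta=1/(1+t)$ and, if $t<1$, $(\tau,\beta)=(1,1-t)$. Its values there are

$$
\frac{q+k}{1+t}-k\qquad\text{and}\qquad q(1-t).\tag{4.9}
$$

The condition $q<q^*$ says exactly that both numbers are less than $2s+k$. Since $\Phi$ is Lipschitz and $N^{-1}h^{-(2s+k)}=O(\log n)$, the claim follows for small $\nu$.

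*Proof of* (4.4). Let $e^r=m-f^r$, and define the operator $Gg=R_w[wM_{b_0}\{(1-p/w)g\}]$. Since $R_w(wm)=m$, equation (2.3) becomes

$$
e^r=R_w[w(m-M_{b_0}m)]+Ge^{r-1}-R_w[w\xi_r].\tag{4.10}
$$

Here $\xi_r$ is the sample average in (2.3), centered conditionally on the earlier blocks. The norm of $G$ is at most $C\eta$ for both $\|\cdot\|_2$ and $\|\cdot\|_*$. Taking expectations in (4.10) and iterating gives $\|\bar e^{\,r}\|_\infty\le C(b_0^s+\eta^r)$.

For $T\in\mathcal S$ we have $|\int w(u)M_{b_0}(u,y)\,du_{-T}|\le CA_{b_0}(u_T,y_T)$. Therefore

$$
E\{J_T(w\xi_r)(u_T)\}^2\le\frac CN\int A_{b_0}(u_T,y_T)^2\{\sigma^2+Ee^{r-1}(y)^2\}\,dy\le C\delta^2(1+\|e^{r-1}\|_*^2).
$$

By (4.3) and induction on $r$, it follows that $\|e^r\|_*\le C$ and $\|e^r-\bar e^{\,r}\|_*\le C\delta$. Since $e=m-M_{b_0}m+M_{b_0}e^{r_0}$, the first two bounds in (4.4) hold.

By (4.10), $\int\varphi(e-\bar e)=\sum_r\int\varphi_r\xi_r$ for nonrandom functions $\varphi_r$ with $\|\varphi_r\|_2\le C\|\varphi\|_2$. Each summand has mean square at most $CN^{-1}\|M_{b_0}\varphi_r\|_2^2(1+\|e^{r-1}\|_*^2)$. This gives the third bound.

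*Proof of* (4.5). Let $\pi_r=\widehat M_{b_0}[1]-p^\circ$ be the centered density estimate in the $r$th step of (2.4). Then

$$
(\widehat R-\bar R)\varphi=-\sum_{r=1}^{r_0}\{-R_w(p^\circ-w)\}^{r_0-r}R_w[\pi_rz^{r-1}].\tag{4.11}
$$

Let $z$ be a random function independent of $\pi_r$, and let $T\in\mathcal S$. Minkowski's inequality gives

$$
\begin{aligned}
E\{J_T(\pi_rz)(u_T)\}^2&\le\frac CN\int\Big\{\int A_{b_0}(u,y)|z|_E(u)\,du_{-T}\Big\}^2dy\\
&\le C\delta^2\big\|A_{b_0}\{|z|_E(u_T,\cdot)\}\big\|_2^2 .
\end{aligned}\tag{4.12}
$$

In the last expression, the averaging and the norm refer to the coordinates outside $T$. Integrating over $u_T$ shows that $E\|Q(\pi_rz)\|_2^2\le C\delta^2E\|z\|_2^2$. By induction, $E\|z^r\|_2^2\le CE\|\varphi\|_2^2$. Now (4.11) gives the first bound.

For the second bound, (4.11) shows that

$$
\int g(\widehat R-\bar R)\varphi=\sum_r\int\widetilde g_rz^{r-1}\pi_r,
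$$

where $\widetilde g_r$ depends only on $g$ and $\|\widetilde g_r\|_*\le C\|g\|_*$. By independence, each summand has mean square at most

$$
CN^{-1}E\|\widetilde g_rz^{r-1}\|_2^2\le CN^{-1}\|g\|_*^2E\|\varphi\|_2^2 .
$$

*Proof of* (4.6). We first find an envelope for $\widehat R'\kappa$. Let $F(u)=\prod_jF_j(u_j)$, where $F_j=1$ for $j\notin S$ and

$$
F_j(u_j)=h^{-1}\mathbf 1(|u_j-x_j|\le h)+(h\vee b_0)^{-1/2},\qquad j\in S.
$$

Then $|\kappa|\le CF$. For $j\in S$ and dyadic $c\le b_0$,

$$
\|A_cF_j\|_2\le C(c\vee h)^{-1/2}.\tag{4.13}
$$

In particular, $\int F_j\le\|A_{b_0}F_j\|_2\le C\inf F_j$, and so $JF\le CF$. By the same inequality and (4.12), $|z|_E\le F$ implies $|Q(\pi_rz)|_E\le C\delta F$. Induction in (2.4), using (4.3), now gives

$$
|\widehat R'\kappa|_E\le CF.\tag{4.14}
$$

In (2.5), write $\widehat\Delta_l=\Delta_l+(\widehat\Delta_l-\Delta_l)$. The sum of the terms containing $\Delta_l$ has mean squared $L_2$ norm at most $Cb_0^{2\gamma}h^{-k}$.

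For the other terms, fix $l$ and $T\in\mathcal S$, and put $b=b_l$ and $c=c_{l-1}$. The kernel of $M_{c_l}-M_{c_{l-1}}$ is bounded in absolute value by $CA_c$. So (4.14) and Minkowski's inequality give

$$
\begin{aligned}
&E\big\|M_bJ_T[(\widehat\Delta_l-\Delta_l)\widehat R'\kappa]\big\|_2^2\\
&\quad\le\frac CN\prod_{j\in T}\iint\Big\{\int A_b(v,u)A_c(u,y)F_j(u)\,du\Big\}^2dv\,dy\ \prod_{j\notin T}\|A_cF_j\|_2^2 .
\end{aligned}
$$

Dyadic intervals are nested. If $c\le b$, the inner integral therefore equals $A_b(v,y)(A_cF_j)(y)$, and the case $b\le c$ is symmetric. Hence each double integral equals $(b\vee c)^{-1}\|A_{b\wedge c}F_j\|_2^2$. By (4.13), the right side is at most

$$
CN^{-1}(b\vee c)^{-q}\{(b\wedge c)\vee h\}^{-k}\le C\Gamma h^{-k}.
$$

Summing over $T$ and $l$ with the triangle inequality gives (4.6). The proof of Theorem 2.1 is complete. ∎

### 4.4. Proof of Theorem 2.2

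Let $\psi$ be a smooth compactly supported function on $\mathbb R^S$, and let $g\in\mathcal H^S$ be a polynomial. Suppose that

$$
\mu=\int\psi(v)\prod_{j\in S}K(v_j)\,dv\cdot\int g\ne0 .
$$

Consider the submodel

$$
m^{(\lambda)}(u)=\lambda(nh^k)^{-1/2}\psi\{(u_S-x)/h\}\,g(u_{-S}),\qquad|\lambda|\le\Lambda .
$$

These functions belong to $\mathcal H$. By (A5), their Hölder norms are at most $C\Lambda$, with $C$ depending on $\psi$ and $g$. In the submodel, $\sqrt{nh^k}\,\theta_h=\lambda\mu_n$ with $\mu_n\to\mu$. The Fisher information $\mathcal I_n$ for $\lambda$ does not depend on $\lambda$, and

$$
\mathcal I_n\to\sigma^{-2}\int\psi^2\int g(v)^2p(x,v)\,dv .
$$

We use the van Trees inequality [4] with the squared cosine prior on $[-\Lambda,\Lambda]$. It states that every estimate of $\lambda$ has Bayes quadratic risk at least $(\mathcal I_n+\pi^2/\Lambda^2)^{-1}$. Let $n\to\infty$ and then $\Lambda\to\infty$. The quantity in the theorem is then at least

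$$
\frac{\sigma^2\mu^2}{\int\psi^2\int g(v)^2p(x,v)\,dv}.
$$

Finally, let $\psi$ approach $\prod_jK(v_j)$ and let $g$ approach $a$, both in $L_2$. The bound tends to $\sigma^2C_KV_S(x)$. ∎

### 4.5. Proof of Theorem 2.3

We construct two mixtures under which a single observation has the same distribution. Choose $T\in\mathcal S$ with $|T|=q$. The set $V=T\setminus S$ is nonempty because $q\ge q^*>k$. Let $h\le c\le b\to0$, with $1/b$ an integer.

Take a smooth $g_0\ge0$, supported on $[-1,1]$, with $\sum_{l\in\mathbb Z}g_0(y-l)^2=1$. Put $\vartheta(y)=2\pi\int_{-1}^yg_0/\int g_0$. Both $g_0\cos\vartheta$ and $g_0\sin\vartheta$ integrate to zero. Evaluate these two functions at $u_j/b-l$ for $1\le l\le1/b$, wrap them periodically onto $[0,1]$, and form tensor products over $j\in V$. This gives functions $\phi_\iota(u_V)$ with

$$
\int\phi_\iota=0,\qquad\sum_\iota\phi_\iota^2=1 .
$$

They are supported on periodic cubes of side $2b$ with bounded overlap. With independent random signs $\lambda_\iota$, let $\xi=\sum_\iota\lambda_\iota\phi_\iota$. Then $\xi$ is uniformly bounded, its law is symmetric, and $E\xi(u_V)^2=1$.

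Let $\psi_0$ be smooth, supported on $[-2,2]$ and equal to one on $[-1,1]$, with $\int\psi_0=0$. Put

$$
\psi(u)=\prod_{j\in S}\psi_0\Big(\frac{u_j-x_j}c\Big),\qquad
\chi(u)=\prod_{j\in S\cap T}\psi_0\Big(\frac{u_j-x_j}{2b}\Big).
$$

Note that $\chi=1$ on the support of $\psi$. For positive amplitudes $A,D\to0$, define

$$
p_\pm=1\pm D\psi\xi,\qquad m_\pm=A\chi\xi\mp AD\psi .
$$

Then $p_\pm$ are densities and $m_\pm\in\mathcal H$. The $S$-component of $m_\pm$ is $\mp AD\psi$, so that $\theta_h=m_S(x)=\mp AD$. Furthermore,

$$
\|p_\pm-1\|_{C^\gamma}\le CDc^{-\gamma},\qquad\|m_\pm\|_{C^s}\le C(Ab^{-s}+ADc^{-s}).\tag{4.15}
$$

Given a regression value $\mu$, let $Y$ take the values $\pm2\sigma$ with probabilities

$$
\ell(\pm2\sigma\mid\mu)=\frac{\sigma^2+\mu^2}{8\sigma^2}\pm\frac\mu{4\sigma},
$$

and the value $0$ otherwise. Then $Y$ has mean $\mu$ and variance $\sigma^2$, as (A3) requires. For small $|\mu|$, all three probabilities are bounded away from zero.

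Let $\mathbb P_\pm$ be the laws of the sample after averaging over the signs $\lambda_\iota$. We claim that, if $nb^q$ is below a sufficiently small constant, their Kullback–Leibler divergence satisfies

$$
\mathrm{KL}(\mathbb P_+,\mathbb P_-)\le Cn^2c^kb^q(AD)^2.\tag{4.16}
$$

Whenever this bound is at most $1/2$, Pinsker's inequality and the usual two-hypothesis argument show that every estimate has maximal quadratic risk at least $(AD)^2/4$.

We now choose the parameters. If $q\ge q^*$, then by (4.9) one of the two break points $(\tau,\beta)$ satisfies

$$
0<\beta\le\tau\le1,\qquad\beta<1,\qquad\gamma\tau+s\beta=s,\qquad q\beta-k(1-\tau)\ge2s+k.\tag{4.17}
$$

For (a), fix $\Lambda>0$ and a small $\epsilon>0$. Take $b\sim\epsilon h^\beta$. Take $c=b$ if $\tau=\beta$, and $c=h$ if $\tau=1$. Let $D$ be a sufficiently small fixed multiple of $c^\gamma$, and let $A=\Lambda h^s/D$. By (4.15) and (4.17), all the distributions lie in $\mathcal P(B)$ for some $B=B(\Lambda,\epsilon)$. Also,

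$$
nb^q\le nb^q(c/h)^k\le C\epsilon^q .
$$

Thus the bound in (4.16) is at most $C\Lambda^2\epsilon^q$, with $C$ independent of $\Lambda$ and $\epsilon$. For small $\epsilon$, the maximal risk is therefore at least $\Lambda^2h^{2s}/4$. Since $\Lambda$ is arbitrary and $nh^{2s+k}\asymp1$, part (a) follows.

For (b), the last inequality in (4.17) can be taken to be strict. Use the same construction with $\epsilon=1$ and with $h$ replaced by $h_*=hn^{\nu_3}$, where $\nu_3>0$ is small. Choose $\Lambda$ so small that (A4) holds with the given $B$. We have $q\beta>2s+k$ and $2s+k\tau+q\beta>2(2s+k)$. Hence, for small $\nu_3$,

$$
nb^q\to0,\qquad n^2c^kb^q(AD)^2\asymp n^2h_*^{2s+k\tau+q\beta}\to0 .
$$

The maximal risk is thus at least $\Lambda^2h_*^{2s}/4$, which gives (b) with $\nu_0=s\nu_3$.

*Proof of* (4.16). Link two observations if both design points lie in the support of $\chi$ and in the support of a common $\phi_\iota$. Different connected components of this graph involve disjoint sets of signs. The mixture density is therefore the product, over components $\mathcal C$, of

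$$
\mathcal L_\pm(\mathcal C)=E_\lambda\prod_{i\in\mathcal C}p_\pm(X^i)\,\ell\{Y^i\mid m_\pm(X^i)\}.
$$

By the symmetry of $\xi$, the sum of $\mathcal L_\pm(\mathcal C)$ over the responses is the same under both hypotheses. So the design has the same law under $\mathbb P_+$ and $\mathbb P_-$. Given the design, the responses in different components are independent, and the conditional divergences add.

A component that does not meet the support of $\psi$ contributes zero. A component with one element also contributes zero. Indeed, $\ell$ is quadratic in $\mu$, and the moments

$$
E_\lambda p_\pm=1,\qquad E_\lambda p_\pm m_\pm=0,\qquad E_\lambda p_\pm m_\pm^2=A^2\chi^2-A^2D^2\psi^2
$$

do not depend on the hypothesis.

For a component of size $r\ge2$, put

$$
\mathcal G(A,D)=E_\lambda\prod_{i\in\mathcal C}\{1+D(\psi\xi)(X^i)\}\,\ell\{Y^i\mid A(\chi\xi)(X^i)\}.
$$

Then $|\mathcal L_\pm(\mathcal C)-\mathcal G(A,\pm D)|\le C^rAD$. Moreover, $\mathcal G(0,D)=\mathcal G(0,-D)$ by symmetry, and $|\partial_A\partial_D\mathcal G|\le C^r$. Hence

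$$
|\mathcal L_+(\mathcal C)-\mathcal L_-(\mathcal C)|\le C^rAD .
$$

There are $3^r$ response patterns, and $\mathcal L_\pm(\mathcal C)\ge C^{-r}$ for each of them. The conditional chi-squared divergence, and hence the conditional Kullback–Leibler divergence, is therefore at most $C^r(AD)^2$.

It remains to count components. Given the signs, the design points are independent with density at most 2. The support of $\psi$ has volume at most $Cc^k$. The points linked to a given point fill a volume at most $Cb^{|V|+|S\cap T|}=Cb^q$. By counting rooted spanning trees, the expected number of components of size $r$ that meet the support of $\psi$ is at most

$$
n\binom{n-1}{r-1}r^{r-2}(Cc^k)(Cb^q)^{r-1}\le Cnc^k(C'nb^q)^{r-1}.
$$

Multiplying by $C^r(AD)^2$ and summing the geometric series over $r\ge2$ gives (4.16). ∎
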